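\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\N{\mathbb{N}}
\def\W{{\mathcal W}}
\def\G{{\mathcal G}}
\def\GS{{\mathcal{GS}}}
\def\one{\mathbf{1}}

\begin{document}

\title[Weak semi-greedy Markushevich bases]{A short proof that weak semi-greedy Markushevich bases are almost greedy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Berasategui and Lassalle: for a weak semi-greedy system in a Banach space, being almost greedy, being quasi-greedy, being a Markushevich basis and having the finite dimensional separation property are equivalent conditions. The main step is one inequality, valid for all weak semi-greedy systems, that comes from subtracting two nearly equal Chebyshev approximants. The almost greedy, quasi-greedy and hyperdemocracy estimates are particular cases of it, with constants no larger than the original ones.
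\end{abstract}

\maketitle

\section{Introduction.}\label{sectionintro}

Throughout, $X$ is an infinite dimensional real or complex Banach space, with dual $X'$, and we regard it as a subspace of its bidual $X''$. By $(x_i)_i$ we denote a \emph{fundamental minimal system} for $X$: its linear span is dense, and there are functionals $(x_i')_i\subseteq X'$ with $x_i'(x_j)=\delta_{ij}$. The scalars $x_i'(x)$ are the \emph{coefficients} of $x$, and the system is a \emph{Markushevich basis} when $0$ is the only vector whose coefficients all vanish. For $I\subseteq\N$, we write $X_I:=[x_i\colon i\in I]$ for the linear span, and for finite $A\subseteq \N$ we put
$$
\one_A:=\sum_{i\in A}x_i\qquad\text{and}\qquad P_A(x):=\sum_{i\in A}x_i'(x)x_i.
$$
The errors of best $m$-term approximation, with free coefficients and by projections, are
$$
\sigma_m(x):=\inf_{|A|\le m}\dist(x,X_A)\qquad\text{and}\qquad \widetilde{\sigma}_m(x):=\inf_{|A|\le m}\|x-P_A(x)\|.
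$$

If $(x_i')_i$ is bounded, then by density the coefficients of each $x\in X$ tend to zero. In that case, the \emph{greedy set} $\GS_m(x)$ consists of the indices of the $m$ coefficients of largest modulus, ties being resolved in favor of the smaller index, and $\G_m(x):=P_{\GS_m(x)}(x)$. Of the next two notions, the first goes back to Konyagin and Temlyakov \cite{KT1999} and Wojtaszczyk \cite{W2000}, and the second to Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT2003}.

\begin{definition}
Suppose that $(x_i')_i$ is bounded. The system $(x_i)_i$ is \emph{quasi-greedy} if, for some $C>0$,
$$
\|x-\G_m(x)\|\le C\|x\|\qquad (x\in X,\ m\in\N).
$$
It is \emph{almost greedy} if it is a Markushevich basis and, for some $C>0$,
$$
\|x-\G_m(x)\|\le C\widetilde{\sigma}_m(x)\qquad (x\in X,\ m\in\N_0).
$$
The least such constants are the \emph{second quasi-greedy constant} $K_{2q}$ and the \emph{almost greedy constant} $K_a$, respectively.
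\end{definition}

We also consider the following strong form of democracy, named in \cite{BL}.

\begin{definition}\label{definitionhyper}
The system $(x_i)_i$ is \emph{hyperdemocratic} if, for some $C>0$,
$$
\Big\|\sum_{i\in A}a_ix_i\Big\|\le C\Big\|\sum_{j\in B}b_jx_j\Big\|
$$
whenever $|A|\le|B|<\infty$ and $|a_i|\le|b_j|$ for all $i\in A$, $j\in B$. The least such $C$ is denoted by $K_{hd}$.
\end{definition}

Dilworth, Kalton and Kutzarova \cite{DKK2003} proposed keeping the greedy set while optimizing the coefficients. This leads to \emph{semi-greedy} systems, those for which $(x_i')_i$ is bounded and $\dist(x,X_{\GS_m(x)})\le K\sigma_m(x)$, with $K$ independent of $x$ and $m$. Berasategui and Lassalle \cite{BL} relaxed this condition by means of weak thresholding sets (see \cite{KT2002}).

\begin{definition}\label{definitionWSG}
Let $0<\tau\le1$. A set $\W\subseteq\N$ with $|\W|=m$ is an \emph{$m$-weak thresholding set} for $x$ (with parameter $\tau$) if $|x_i'(x)|\ge\tau|x_j'(x)|$ whenever $i\in\W$ and $j\notin\W$. The system $(x_i)_i$ is \emph{weak semi-greedy} with parameter $\tau$, or WSG($\tau$), with constant $K$ if, given $x\in X$ and $m\in\N$, one can find such a set $\W$ and $v\in X_{\W}$ satisfying
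$$
\|x-v\|\le K\sigma_m(x).
$$
We refer to $v$ as an \emph{$m$-term Chebyshev approximant} for $x$.
\end{definition}

Necessarily $K\ge1$, because $\|x-v\|\ge\sigma_m(x)$ and $\sigma_1(x_1+x_2)>0$.

The goal of this note is a simple proof of the main result of \cite{BL}, which characterizes the WSG($\tau$) systems that are almost greedy. We obtain all of its equivalences and bounds in Theorem~\ref{theoremmain}. The proof relies only on the Hahn--Banach, Banach--Alaoglu and uniform boundedness theorems, and on the usual criterion for a sequence to be basic. In particular, it does not use the characterization of almost greedy bases as those that are quasi-greedy and democratic \cite[Theorem~3.3]{DKKT2003}, on which the original proof depends.

Section~\ref{sectionFDSP} deals with the separation property that appears in the theorem. Section~\ref{sectionWSG} contains the inequality for weak semi-greedy systems and the proof of the theorem.

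\section{Finite dimensional separation.}\label{sectionFDSP}

In this section, we show that the norm of a vector is controlled by its distances to the tails of a suitable subsequence of a Markushevich basis. We first recall \cite[Definition~3.1]{BL}. There, the condition is imposed for each separable subspace of $X$; since our space is separable, it is equivalent to impose it for $X$ itself.

\begin{definition}\label{definitionFDSP}
The system $(x_i)_i$ has the \emph{finite dimensional separation property} (FDSP) if there is $M>0$ such that, for each $\epsilon>0$, some subsequence $(x_{i_k})_k$ satisfies the following:
\begin{enumerate}[\upshape (a)]
\item\label{separating} Each finite dimensional subspace $F\subseteq X$ admits $j_F\in\N$ such that
$$
\|x\|\le(M+\epsilon)\dist(x,[x_{i_k}\colon k>j_F])\qquad(x\in F).
$$
\item\label{basic} It is basic, with basis constant at most $M+\epsilon$.
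\end{enumerate}
The least such $M$ is denoted by $M_{fs}$.
\end{definition}

The only consequence of the FDSP that we shall use comes from taking $F=[x]$:
\begin{equation}\label{onevector}
\|x\|\le M_{fs}\sup\{\dist(x,X_I)\colon I\subseteq\N\text{ infinite}\}\qquad(x\in X).
\end{equation}
In particular, $M_{fs}\ge1$.

The next result is a case of \cite[Proposition~3.11]{BL}, where it is proved by distinguishing whether or not the basis is relatively weakly compact and, if it is not, transporting a basic sequence by an automorphism of $X''$. We also start from a weak star cluster point, but we only need the classical fact that its kernel is norming. The selection of basic sequences by means of norming sets is classical as well; see Kadec and Pe{\l}czy\'nski \cite{KP1965} and \cite[Section~1.5]{AK2016}.

\begin{proposition}\label{propositionFDSP}
Let $(x_i)_i$ be a Markushevich basis such that $(x_i)_i$ and $(x_i')_i$ are bounded. Then $(x_i)_i$ has the FDSP.
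\end{proposition}

\begin{proof}
Let $x''\in X''$ be a weak star cluster point of the sequence $(x_i)_i$. It vanishes at every $x_j'$, so either $x''=0$ or $x''\notin X$. Set $M:=1$ in the first case and $M:=1+\|x''\|/\dist(x'',X)$ in the second. As $|b|\dist(x'',X)\le\|x-bx''\|$ for all $x\in X$ and all scalars $b$, in both cases
$$
\|x\|\le M\dist(x,[x''])\qquad(x\in X).
$$
The annihilator of $\ker x''\subseteq X'$ is $[x'']$, so by the Hahn--Banach theorem $\dist(x,[x''])$ is the norm of $x$ as a functional on $\ker x''$. Since $X$ is separable, the unit ball of $\ker x''$ contains a weak star dense sequence $(f_n)_n$, and we get
\begin{equation}\label{norming}
\|x\|\le M\sup_n|f_n(x)|\qquad(x\in X).
\end{equation}

Because $x''(f_n)=0$ for all $n$, we can choose $i_1<i_2<\cdots$ with $|f_n(x_{i_k})|\le2^{-k}$ for $n\le k$. Let $T_k:=[x_{i_l}\colon l>k]$ and $c:=\sup_i\|x_i'\|$. For $n\le k$ and $z\in T_k$,
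$$
|f_n(z)|\le\sum_{l>k}|x_{i_l}'(z)|\,2^{-l}\le c\,2^{-k}\|z\|.
$$
Only vectors $z$ with $\|z\|\le2\|x\|$ matter when computing $\dist(x,T_k)$, and therefore $|f_n(x)|\le\dist(x,T_k)+c\,2^{1-k}\|x\|$. Letting $k\to\infty$ and using \eqref{norming}, we obtain
\begin{equation}\label{tails}
\|x\|\le M\sup_k\dist(x,T_k)\qquad(x\in X).
\end{equation}

Now fix $\epsilon>0$. The open sets $\{x\colon(M+\epsilon)\dist(x,T_k)>1\}$ increase with $k$, and by \eqref{tails} they cover the unit sphere of $X$. By compactness, the unit sphere of a finite dimensional subspace lies in one of them, which gives Definition~\ref{definitionFDSP}\ref{separating}. This condition passes to subsequences. To have \ref{basic} as well, keep only the terms $x_{i_{k_n}}$, where $k_1:=1$ and $k_{n+1}>\max\{k_n,j_{F_n}\}$, with $F_n:=[x_{i_{k_1}},\dots,x_{i_{k_n}}]$.
\end{proof}

\section{From weak semi-greedy to almost greedy systems.}\label{sectionWSG}

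In this section, we prove the main theorem. That semi-greedy Schauder bases are almost greedy was shown in \cite[Theorem~3.6]{DKK2003} for spaces of finite cotype, and by Bern\'a \cite[Theorem~1.10]{B2019} for all Banach spaces. The extension to Markushevich bases and to WSG($\tau$) systems is \cite[Theorem~4.2]{BL}. Its authors returned to the subject in \cite{BL2}, where they treat weighted versions, improve the estimate for the quasi-greedy constant, and give one for the almost greedy constant. Recently, Bern\'a \cite{B2026} showed that the implication fails for Markushevich bases of quasi-Banach spaces, and observed that in his example the distances to the tails do not control the quasi-norm \cite[Remark~6.1]{B2026}.

We will locate Chebyshev approximants by means of the following observation.

\begin{remark}\label{remarkthreshold}
Suppose that $|x_j'(x)|\ge t$ for all $j$ in a set $E$ of cardinality $m$, and let $\W$ be an $m$-weak thresholding set for $x$. Then $|x_i'(x)|\ge\tau t$ for all $i\in\W$. Indeed, either $\W=E$, or $\W$ omits an element of $E$.
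\end{remark}

Our first lemma is part of \cite[Lemma~4.1]{BL}. We include a proof to keep the argument self-contained.

\begin{lemma}\label{lemmabounded}
If $(x_i)_i$ is a WSG($\tau$) system, then $(x_i)_i$ and $(x_i')_i$ are bounded.
\end{lemma}

\begin{proof}
A vector that has a $1$-weak thresholding set has bounded coefficients, so $(x_i')_i$ is bounded by the uniform boundedness principle. For $i>1$, the only $1$-weak thresholding set for $x_1+\frac\tau2x_i$ is $\{1\}$. Hence, there are scalars $a_i$ with $\|a_ix_1+\frac\tau2x_i\|\le K\|x_1\|$, where $K$ is the constant of the system. Applying $x_1'$, we see that $(a_i)_i$ is bounded, and then so is $(x_i)_i$.
\end{proof}

The next lemma is the core of the proof. As in \cite{DKK2003}, \cite{B2019} and \cite{BL}, we test the hypothesis on vectors perturbed by a distant block with coefficients of constant modulus, once below the threshold and once above it. In those papers, the block is estimated with the help of the basis constant or the FDSP. Here, we perturb by infinitely many blocks instead. The corresponding Chebyshev approximants lie in a single compact set, so two of them almost cancel, and this bounds the difference of two blocks without any separation hypothesis. Differences of basis vectors were used earlier to improve the bounds given by the FDSP in \cite[Section~2]{BL2}, where a further separating basic sequence is built from them.

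\begin{lemma}\label{lemmamain}
Let $(x_i)_i$ be a WSG($\tau$) system with constant $K$. Let $y,z\in X$, $k\in\N$ and $t\ge0$ be such that
$$
|x_i'(z)|\le t\ \text{ for all }i,\qquad\text{and}\qquad|x_i'(y)|\ge t\ \text{ for at least $k$ indices }i.
$$
Then, for every infinite set $I\subseteq\N$,
$$
\dist(z,X_I)\le K\sigma_{2k}(z)+2K^2\tau^{-2}\|y\|.
$$
\end{lemma}

\begin{proof}
Suppose first that $t>0$, and fix $0<r<\tau t$ and $s>\tau^{-1}t$. By Lemma~\ref{lemmabounded}, the coefficients of $y$ and $z$ tend to zero. Since removing elements from $I$ does not decrease $\dist(z,X_I)$, we may assume that
\begin{equation}\label{far}
r+|x_i'(y)|<\tau t\qquad\text{and}\qquad s-|x_i'(z)|>\tau^{-1}t\qquad(i\in I).
\end{equation}
Let $(W_n)_n$ be a sequence of pairwise disjoint subsets of $I$, each of cardinality $k$.

The set $D:=\{i\colon|x_i'(y)|\ge\tau t\}$ is finite and disjoint from $I$. Thus, $y+r\one_{W_n}$ has at least $k$ coefficients of modulus at least $t$, while by \eqref{far} its coefficients outside $D$ have modulus less than $\tau t$. By Remark~\ref{remarkthreshold}, its $k$-weak thresholding sets are contained in $D$, so there is $v_n\in X_D$ with
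$$
\|y+r\one_{W_n}-v_n\|\le K\sigma_k(y+r\one_{W_n})\le K\|y\|.
$$
Subtracting two of these vectors gives $r\|\one_{W_p}-\one_{W_q}\|\le2K\|y\|+\|v_p-v_q\|$. As $(x_i)_i$ is bounded, $(v_n)_n$ is a bounded sequence in the finite dimensional space $X_D$, so it has a convergent subsequence. Hence,
\begin{equation}\label{difference}
\inf_{p\ne q}\|\one_{W_p}-\one_{W_q}\|\le2Kr^{-1}\|y\|.
\end{equation}

Now let $w:=\one_{W_p}-\one_{W_q}$, with $p\ne q$. By \eqref{far}, the coefficients of $z+sw$ have modulus greater than $\tau^{-1}t$ on $W_p\cup W_q$, and they have modulus at most $t$ elsewhere. So $W_p\cup W_q\subseteq I$ is its only $2k$-weak thresholding set, and
\begin{equation}\label{upper}
\dist(z,X_I)=\dist(z+sw,X_I)\le K\sigma_{2k}(z+sw)\le K\sigma_{2k}(z)+Ks\|w\|.
\end{equation}
Combining \eqref{difference} with \eqref{upper} and letting $r\to\tau t$ and $s\to\tau^{-1}t$, we get the result.

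If $t=0$, all the coefficients of $z$ vanish. Then, for any fixed pair of disjoint subsets $W_p,W_q$ of $I$ of cardinality $k$, \eqref{upper} holds for every $s>0$, and we let $s\to0$.
\end{proof}

\begin{theorem}[cf.\ {\cite[Theorem~4.2]{BL}}]\label{theoremmain}
For a WSG($\tau$) system $(x_i)_i$ with constant $K$, where $0<\tau\le1$, the following conditions are equivalent:
\begin{enumerate}[\upshape (i)]
\item\label{ag} The system is almost greedy.
\item\label{qg} The system is quasi-greedy.
\item\label{mb} The system is a Markushevich basis.
\item\label{fdsp} The system has the FDSP.
\end{enumerate}
When they hold, the system is also hyperdemocratic, and
$$
K_{2q}\le K_a\le M_{fs}K+2M_{fs}K^2\tau^{-2},\qquad K_{hd}\le2M_{fs}K^2\tau^{-2}.
$$
\end{theorem}

\begin{proof}
Since $\widetilde\sigma_m(x)\le\|x\|$, we have \ref{ag} $\Longrightarrow$ \ref{qg}, with $K_{2q}\le K_a$.

The implication \ref{qg} $\Longrightarrow$ \ref{mb} is well known (see \cite{W2000} and \cite[Section~2]{BL}). If all the coefficients of $x$ vanish and $y\in X_{\N}$, then $\G_m(y-x)=y$ for large $m$, so $\|x\|\le K_{2q}\|y-x\|$. By density, $x=0$.

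Lemma~\ref{lemmabounded} and Proposition~\ref{propositionFDSP} give \ref{mb} $\Longrightarrow$ \ref{fdsp}.

To prove \ref{fdsp} $\Longrightarrow$ \ref{ag}, note that by \eqref{onevector}, whenever $y,z,k,t$ are as in Lemma~\ref{lemmamain},
\begin{equation}\label{master}
\|z\|\le M_{fs}K\sigma_{2k}(z)+2M_{fs}K^2\tau^{-2}\|y\|.
\end{equation}
Let $x\in X$, $m\in\N_0$, $A:=\GS_m(x)$ and $|B|\le m$. We claim that
\begin{equation}\label{almost}
\|x-P_A(x)\|\le(M_{fs}K+2M_{fs}K^2\tau^{-2})\|x-P_B(x)\|.
\end{equation}
This is clear if $B=A$. Otherwise, $k:=|A\setminus B|\ge1$, and the hypotheses of Lemma~\ref{lemmamain} hold for
$$
z:=x-P_A(x),\qquad y:=x-P_B(x),\qquad t:=\min_{i\in A}|x_i'(x)|,
$$
because $y$ and $x$ have the same coefficients on $A\setminus B$. As $|B\setminus A|\le k$, the vector $z-y=P_{B\setminus A}(x)-P_{A\setminus B}(x)$ has at most $2k$ terms. Thus $\sigma_{2k}(z)\le\|y\|$, and \eqref{master} yields \eqref{almost}. The case $B=\emptyset$ shows that the system is quasi-greedy, and hence a Markushevich basis. Taking the infimum over $B$, we obtain \ref{ag} and the bound for $K_a$.

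Finally, let $z:=\sum_{i\in A}a_ix_i$ and $y:=\sum_{j\in B}b_jx_j$ be as in Definition~\ref{definitionhyper}, with $B\ne\emptyset$. Apply \eqref{master} with $k:=|B|$ and $t:=\min_{j\in B}|b_j|$. Since $\sigma_{2k}(z)=0$, this is the bound for $K_{hd}$.
\end{proof}

Every almost greedy Markushevich basis is semi-greedy, by \cite[Theorem~3.2]{DKK2003} (stated for Schauder bases, with a proof that applies to Markushevich bases; see \cite[Section~4]{BL}). Also, greedy sets are weak thresholding sets for every $\tau$. So we recover the following consequence, which is part of \cite[Corollary~4.3]{BL}.

\begin{corollary}
For a Markushevich basis, the properties of being almost greedy, semi-greedy, WSG($\tau$) for every $0<\tau\le1$, and WSG($\tau$) for some $0<\tau\le1$ coincide.
\end{corollary}

\begin{remark}
The bounds in \cite[Theorem~4.2]{BL} are
$$
K_{2q}\le M_{fs}K+M_{fs}(M_{fs}+1)K^2\tau^{-2}\qquad\text{and}\qquad K_{hd}\le M_{fs}(M_{fs}+1)K^2\tau^{-2}.
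$$
Both follow from Theorem~\ref{theoremmain}, since $2\le M_{fs}+1$. Moreover, the proof of Proposition~\ref{propositionFDSP} shows that $M_{fs}\le1+\|x''\|/\dist(x'',X)$ for each nonzero weak star cluster point $x''$ of the basis, whereas \cite[Proposition~3.11]{BL} gives $(2+\|x''\|/\dist(x'',X))^2$.
\end{remark}

\begin{remark}
Basic sequences play no role in the passage from weak semi-greedy Markushevich bases to almost greedy ones. Indeed, \eqref{tails} and Lemma~\ref{lemmamain} already give \eqref{master}, with $M$ in place of $M_{fs}$. The last paragraph of the proof of Proposition~\ref{propositionFDSP} serves only to place the FDSP among the equivalent conditions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK2016} F. Albiac and N. J. Kalton, \emph{Topics in Banach space theory}, 2nd ed., Graduate Texts in Mathematics 233, Springer, 2016.

\bibitem{BL} M. Berasategui and S. Lassalle, \emph{Weak greedy algorithms and the equivalence between semi-greedy and almost greedy Markushevich bases}, arXiv:2004.06849.

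\bibitem{BL2} M. Berasategui and S. Lassalle, \emph{Weak weight-semi-greedy Markushevich bases}, Proc. Roy. Soc. Edinburgh Sect. A (2023); arXiv:2111.00693.

\bibitem{B2019} P. M. Bern\'a, \emph{Equivalence between almost-greedy and semi-greedy bases}, J. Math. Anal. Appl. \textbf{470} (2019), 218--225.

\bibitem{B2026} P. M. Bern\'a, \emph{A semi-greedy Markushevich basis which is not quasi-greedy}, arXiv:2610.05052.

\bibitem{DKK2003} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. \textbf{159} (2003), 67--101.

\bibitem{DKKT2003} S. J. Dilworth, N. J. Kalton, D. Kutzarova and V. N. Temlyakov, \emph{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{KP1965} M. I. Kadec and A. Pe{\l}czy\'nski, \emph{Basic sequences, biorthogonal systems and norming sets in Banach and Fr\'echet spaces} (Russian), Studia Math. \textbf{25} (1965), 297--323.

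\bibitem{KT1999} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{KT2002} S. V. Konyagin and V. N. Temlyakov, \emph{Greedy approximation with regard to bases and general minimal systems}, Serdica Math. J. \textbf{28} (2002), 305--328.

\bibitem{W2000} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\end{thebibliography}

\end{document}
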